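\documentclass{amsart}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\L{{\mathbf L}}
\def\R{{\mathfrak R}}
\def\M{\mathrm{M}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\title{Hyperelliptic jacobians and groups of transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{Z1} Zarhin showed that, in characteristic zero, the jacobian of the curve
$$C_f: y^2=f(x)$$
has endomorphism ring $\Z$ whenever $f$ has degree $n\ge5$ and symmetric or alternating Galois group. In \cite{Z2} he isolated the property of the points of order $2$ that is responsible for this, and called it {\sl very simplicity}. In \cite{Z3} he verified this property when $n=(q^m-1)/(q-1)$ and the Galois group contains $\L_m(q)=\PSL_m(\F_q)$, with $m>2$ and $q$ odd. The main theorem of \cite{Z3} concludes that the endomorphism ring is $\Z$, apart from a possible supersingular exception for odd $m$ in positive characteristic. Zarhin later removed the exception \cite{Z4,Z6}.

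These proofs depend on the determination of the smallest degrees of representations of $\L_m(q)$ in characteristics $2$ and $0$, by Guralnick--Tiep \cite{GT} and Tiep--Zalesskii \cite{TZ}. The group $\L_4(3)$ is an exception to those results and is handled with ordinary and modular character tables. Another proof \cite{Z5}, for characteristic zero, replaces very simplicity by a theorem of Feit and Tits, but still needs \cite{TZ} and character tables.

In this note we give an elementary proof that treats all $(m,q)$ and all characteristics $\ne2$ at once, and leaves no supersingular exception. It uses no classification of small representations, no character tables and no tables of Schur multipliers. It also proves the theorem of \cite{Z3} on the Mathieu group $\M_{12}$.

The point is that a crude bound is enough. The transvections with a given axis form an abelian group $U$, whose $d=q^{m-1}-1$ nontrivial characters are all conjugate. Hence each of them occurs in every nontrivial representation in characteristic not dividing $q$, as Landazuri and Seitz \cite{LS} observed. Since $n<2d$, each occurs {\sl exactly once} in the representations that concern us. On the points of order $2$ there is then no room for a second nontrivial constituent or for a tensor decomposition. On the Tate module of a supersingular jacobian, multiplicity one would contradict the fact that the Riemann form is alternating.

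The overall strategy is Zarhin's. In particular, the Clifford argument in Theorem \ref{crit} is adapted from \cite[\S7]{Z2}, and Steps 1 and 2 of Lemma \ref{abvar} from \cite{Z3,Z6}. The idea of ruling out a symplectic representation appears in \cite{Z4,Z6}. To find the sign of an invariant form from a character of multiplicity one and an element inverting it is a device of Prasad \cite{Prasad}. All these arguments are given in full below.

\section{Main results}

Let $K$ be a field of characteristic different from $2$, with algebraic closure $K_a$, and put $\Gal(K)=\Aut(K_a/K)$. For an abelian variety $X$ over $K$, the symbol $\End(X)$ means its endomorphism ring over $K_a$, and $X_2$ means the kernel of multiplication by $2$ in $X(K_a)$. Let $f\in K[x]$ be separable of degree $n\ge5$. Its Galois group $\Gal(f)$ acts faithfully on the set $\R$ of its roots. The jacobian $J(C_f)$ has dimension $g=[(n-1)/2]$.

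\begin{thm}\label{main}
Let $m>2$ be an integer, $q$ a power of an odd prime, and $n=(q^m-1)/(q-1)$. If $\Gal(f)$ has a subgroup $G\cong\L_m(q)$, then $\End(J(C_f))=\Z$.
\end{thm}

\begin{thm}\label{mathieu}
Let $n=11$ or $12$. If $\Gal(f)$ has a subgroup $G\cong\M_{11}$, for instance if $\Gal(f)\cong\M_{12}$, then $\End(J(C_f))=\Z$.
\end{thm}

\begin{rem}\label{enlarge}
Enlarging $K$ inside $K_a$ does not change $\End(J(C_f))$. We first pass to $K(\R)^G$, so that $\Gal(f)=G$. We then adjoin all roots of unity of $2$-power order. This second extension is abelian and $G$ is simple non-abelian, so we still have $\Gal(f)=G$.
\end{rem}

Both theorems are proved in \S\ref{final}.

\section{Transvections and permutation modules}

Let a group $G$ act on a set $B$ of $n$ elements. The subsets of $B$ of even cardinality form an $\F_2[G]$-module under symmetric difference. We denote by $Q_B$ this module if $n$ is odd, and its quotient by $\{\emptyset,B\}$ if $n$ is even. The invariant pairing $(Y,Y')\mapsto\#(Y\cap Y')\bmod2$ is nondegenerate on $Q_B$, so $Q_B$ is self-dual.

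\begin{defn}[\cite{Z2}]
An $\F_2[G]$-module $V$ is {\sl very simple} if $\F_2$ and $\End_{\F_2}(V)$ are the only unital subalgebras of $\End_{\F_2}(V)$ stable under conjugation by $G$.
\end{defn}

For an elementary abelian $p$-group $U\ne1$ put
$$\hat U=\Hom(U,\F_p),\qquad d=\#(U)-1.$$
Over an algebraically closed field of characteristic $\ne p$, a choice of primitive $p$th root of unity identifies $\hat U$ with the character group of $U$, written additively. A $U$-module $W$ over such a field is the direct sum of its eigenspaces $W_\lambda$, $\lambda\in\hat U$.

\begin{defn}
A pair $(U,L)$ of subgroups of a finite group is {\sl good} if:
\begin{enumerate}
\item[(i)] $U\ne1$ is an elementary abelian $p$-group with $p$ odd;
\item[(ii)] $L$ normalizes $U$ and is transitive on $\hat U\setminus\{0\}$;
\item[(iii)] $L$ contains a quaternion group of order $8$ that acts faithfully on $U$.
\end{enumerate}
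\end{defn}

\begin{exs}\label{good}
In both of our theorems $G$ has a good pair with $n<2d$.

(a) The group of matrices
$$\begin{pmatrix}A&u\\0&1\end{pmatrix},\qquad A\in\SL_{m-1}(\F_q),\quad u\in\F_q^{m-1},$$
contains no nontrivial scalar, so it embeds in $\L_m(q)$. Define $U$ by $A=1$ and $L$ by $u=0$. The trace $\F_q\to\F_p$ identifies $\hat U$ with the $\F_q$-dual of $U$, and (ii) holds because $m-1\ge2$. For (iii), choose $a,b\in\F_q$ with $a^2+b^2=-1$. Then
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$
generate a quaternion group in $\SL_2(\F_q)\subset L$. Finally $d=q^{m-1}-1\ge8$, so
$$n=1+\frac{q}{q-1}\,d\le1+\frac32\,d<2d.$$

(b) In the natural action of $\M_{11}$ on $11$ points, the stabilizer of two points is a Frobenius group $U\cdot L$ with $U\cong\F_3^2$ and $L$ quaternion of order $8$ (see \cite{DM}). The involution of $L$ acts on $U$ as $-1$. So $L$ acts freely, and hence transitively, on the $d=8$ nontrivial characters. Here $n\le12<2d$.
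\end{exs}

\begin{lem}\label{mult}
Let $(U,L)$ be a good pair. Let $W$ be a representation of $UL$ over a field $k$ of characteristic $\ne p$, on which $U$ acts nontrivially. Then $\dim W\ge d$. If $k$ is algebraically closed and $\dim W<2d$, then $\dim W_\lambda=1$ for every $\lambda\ne0$.
\end{lem}

\begin{proof}
We may take $k$ algebraically closed. The $d$ spaces $W_\lambda$ with $\lambda\ne0$ are permuted transitively by $L$, and they are not all zero.
\end{proof}

If the pair lies in a simple group $G$, the lemma applies to every nontrivial $k[G]$-module, since such a module is faithful.

\begin{thm}\label{crit}
Let $G$ be a finite simple non-abelian group with a good pair. Let $V$ be a self-dual $\F_2[G]$-module of dimension $N$, with $0<N<2d$ and $V^G=0$. Then $V$ is very simple.
\end{thm}

\begin{proof}
The module $W=V\otimes\bar\F_2$ has no nonzero trivial submodule and, being self-dual, no nonzero trivial quotient. If it were not simple, the first and the last factors of a composition series would each have dimension $\ge d$ by Lemma \ref{mult}. So $W$ is simple, and $\End_G(V)=\F_2$.

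Let $R\subset\End_{\F_2}(V)$ be a $G$-stable unital subalgebra. Its radical $I$ is nilpotent and $G$-stable, so $IV$ is a proper submodule of $V$. Hence $I=0$ and $R$ is semisimple. Let $e_1,\dots,e_r$ be its primitive central idempotents. Since $V=\bigoplus e_iV$ is simple, $G$ permutes the summands transitively, and $r$ divides $N$. If $r>1$, Lemma \ref{mult} applied to the permutation module $\F_2^r$ gives $r\ge d>N/2$, so $r=N$. Each $e_iV$ then has just one nonzero vector, and the sum of these vectors contradicts $V^G=0$.

Thus $r=1$, and the center of $R$ is a finite field. Its automorphism group is cyclic, so $G$ acts trivially on it, and it equals $\End_G(V)=\F_2$. By Wedderburn's theorems $R\cong\M_a(\F_2)$, where $a$ divides $N$. The group $G$ acts on $R$ through
$$\Aut(R)=\PGL_a(\F_2)=\GL_a(\F_2).$$
If this action is trivial, then $R\subset\End_G(V)=\F_2$. Otherwise Lemma \ref{mult} gives $a\ge d>N/2$, so $a=N$ and $R=\End_{\F_2}(V)$.
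\end{proof}

\begin{thm}\label{heart}
Let $G$ and $n$ be as in Theorem \ref{main} or \ref{mathieu}, and let $G$ act faithfully on a set $B$ of $n$ elements. Then $Q_B$ is very simple.
\end{thm}

\begin{proof}
By Examples \ref{good} and Theorem \ref{crit}, we need only show that $Q_B^G=0$. Since $G$ has no subgroup of index $2$, it cannot interchange a subset with its complement while preserving the pair. So a fixed vector comes from a $G$-stable subset of even cardinality. The group $\L_m(q)$ is transitive on $B$ by Lemma \ref{index} below. The group $\M_{11}$ contains an $11$-cycle, so it is transitive or has orbits of lengths $11$ and $1$. In every case the subset is $\emptyset$ or $B$, and the vector is zero.
\end{proof}

The remaining lemma is classical (see \cite{Coop}). It is unnecessary when the action on the roots is known to be transitive, as it is for the natural action on projective space. Theorem \ref{main} assumes only an abstract isomorphism, so we include a proof, again based on multiplicity one.

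\begin{lem}\label{index}
For $m>2$ and odd $q$, the group $\L_m(q)$ has no transitive action on a set $B$ with $1<\#(B)<n=(q^m-1)/(q-1)$.
\end{lem}

\begin{proof}
Suppose that it has one, and view it as an action of $S=\SL_m(\F_q)$. For a row $w$ and a column $v$ of length $m-2$, and $c\in\F_q$, put
$$\langle w,v,c\rangle=\begin{pmatrix}1&w&c\\0&1_{m-2}&v\\0&0&1\end{pmatrix}.$$
The coordinates $w$ and $v$ add under multiplication, and
\begin{equation}\label{comm}
[\langle w,v,c\rangle,\langle w',v',c'\rangle]=\langle0,0,wv'-w'v\rangle .
\end{equation}
Let $(U,L)$ be as in Examples \ref{good}(a), so that $U=\{\langle0,v,c\rangle\}$. Put $U'=\{\langle w,0,c\rangle\}$.

{\bf The orbits of $U$.} The group $U$ is normal in the stabilizer $P$ of a hyperplane. Since $S$ is doubly transitive on the $n$ hyperplanes, the permutation character of $S/P$ is $1+\chi$ with $\chi$ irreducible of degree $n-1$. The module $\C^B$ contains the trivial character once and is too small to contain $\chi$ as well. By Frobenius reciprocity $P$ is transitive on $B$. Hence all $U$-orbits have the same length $s$.

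The characters of $U$ that occur in $\C^{Ux}$ form a subgroup $\Lambda_x\subset\hat U$ of order $s$, the annihilator of the stabilizer $U_x$. By Lemma \ref{mult}, each nontrivial character occurs for exactly one orbit. So there are $d/(s-1)$ orbits, and
$$\frac{s}{s-1}\,d=\#(B)\le n-1=\frac{q}{q-1}\,d .$$
Thus $s\ge q$, and $\Lambda_x$ either is an $\F_q$-line or contains $\F_q$-independent elements $\lambda,\mu$. Consider the second case. The stabilizer $L_\lambda$ preserves the unique orbit in which $\lambda$ occurs, and hence preserves $\Lambda_x$. It moves $\mu$ to every $\mu+t\lambda$ with $t\in\F_q$, so $\F_q\lambda\subset\Lambda_x$. Likewise $\F_q\mu\subset\Lambda_x$. As $L_\lambda$ is transitive on the lines other than $\F_q\lambda$, we get $\Lambda_x=\hat U$. There are therefore two possibilities:
\begin{enumerate}
\item[(a)] $\#(B)=n-1$, and every $U_x$ is an $\F_q$-hyperplane of $U$;
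\item[(b)] $\#(B)=q^{m-1}$, and $U$ is simply transitive on $B$.
\end{enumerate}
Inverse transposition, followed by reversal of the basis, is an automorphism of $S$ that carries $U$ linearly onto $U'$. Since $n-1\ne q^{m-1}$, the same possibility holds for $U'$ as for $U$.

{\bf Case (a).} Choose a point $x$ not fixed by the group $U\cap U'=\{\langle0,0,c\rangle\}$. The hyperplanes $U_x$ and $U'_x$ do not contain this line. So for all $v$ and $w$ there are elements $\langle0,v,*\rangle$ and $\langle w,0,*\rangle$ fixing $x$. By \eqref{comm} their commutators exhaust $U\cap U'$, a contradiction.

{\bf Case (b).} A point stabilizer $M\subset S$ meets every left coset of $U$, and of $U'$, exactly once. Hence for each $v$ it contains a unique element $\langle\varphi(v),v,*\rangle$. The map $\varphi$ is additive. Since $M\cap U=1$, it is nonzero, and \eqref{comm} gives $\varphi(v)v'=\varphi(v')v$. A nonzero symmetric biadditive form in odd characteristic does not vanish on the diagonal. So we can choose $v$ such that $w=\varphi(v)$ satisfies $wv\ne0$.

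The reflection $D=1-2vw/(wv)$ satisfies $Dv=-v$ and $wD=-w$. Therefore $\tau=\mathrm{diag}(-1,D,1)\in S$ conjugates $\langle w,v,*\rangle$ to $\langle w,-v,*\rangle$. By \eqref{comm} the same is true of every element of $\tau U$, and one of these lies in $M$. Hence $w=\varphi(-v)=-w$, which contradicts $wv\ne0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mathieu}}\label{final}

Choose $K$ as in Remark \ref{enlarge}. The classical description of the points of order $2$ by even sets of branch points \cite[Ch.~IIIa, \S2]{Tata} gives an isomorphism of Galois modules $J(C_f)_2\cong Q_\R$. This module is very simple by Theorem \ref{heart}, and $2g<n<2d$ by Examples \ref{good}. Both theorems therefore follow from the next lemma.

\begin{lem}\label{abvar}
Suppose that $K$ contains all roots of unity of $2$-power order. Let $X$ be an abelian variety over $K$ of dimension $g>0$, and let $G$ be the image of $\Gal(K)$ in $\Aut(X_2)$. If $X_2$ is very simple and $G$ has a good pair $(U,L)$ with $g<d$, then $\End(X)=\Z$.
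\end{lem}

\begin{proof}
We use the following basic facts \cite[\S\S19--20]{AV}. The $2$-adic Tate module $T$ of $X$ is free of rank $2g$ over $\Z_2$, and $T/2T=X_2$. The ring $\End(X)$ is a free $\Z$-module of finite rank, it is fixed pointwise by a subgroup of finite index in $\Gal(K)$, and $\End(X)/2\End(X)$ embeds in $\End_{\F_2}(X_2)$ as a $G$-stable subalgebra. A polarization over $K$ gives a nondegenerate alternating form $e$ on $T$. By our assumption on roots of unity, $e$ is invariant under the image $H$ of $\Gal(K)$ in $\Aut(T)$.

Suppose that $\End(X)\ne\Z$.

{\bf Step 1.} {\sl The group $H$ is finite.} The rank of $\End(X)$ exceeds $1$, so very simplicity gives $\End(X)/2\End(X)=\End_{\F_2}(X_2)$. By Nakayama's lemma $\End(X)$ spans $\End_{\Z_2}(T)$. Hence a subgroup of finite index in $H$ consists of scalars. The only scalars preserving $e$ are $\pm1$.

{\bf Step 2.} {\sl The kernel $Z$ of $H\to G$ lies in $\{\pm1\}$.} Write $z\in Z$ as $1-2\epsilon$ with $\epsilon\in\End_{\Z_2}(T)$. Then $z^2$ has finite order and is congruent to $1$ modulo $4$, so $z^2=1$ by Minkowski's lemma. Thus $Z$ is abelian and $\epsilon^2=\epsilon$. The reductions of all these $\epsilon$ generate a commutative $G$-stable unital subalgebra of $\End_{\F_2}(X_2)$, which is $\F_2$ by very simplicity. So one of the idempotents $\epsilon$ and $1-\epsilon$ is divisible by $2$, and hence is zero. This means that $z=\pm1$.

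It follows that the preimage of $U$ in $H$ has a unique Sylow $p$-subgroup $\tilde U$, which maps isomorphically onto $U$. The preimage $\tilde L$ of $L$ normalizes $\tilde U$ and acts on it as $L$ acts on $U$. Decompose $W=T\otimes\bar\Q_2$ into eigenspaces for $\tilde U$. As in Lemma \ref{mult}, the $d$ spaces $W_\lambda$ with $\lambda\ne0$ are conjugate and not all zero. Since $2g<2d$, they are lines.

{\bf Step 3.} {\sl Some involution $\sigma\in\tilde L$ acts nontrivially on $\tilde U$.} Lift the standard generators of the quaternion subgroup of $L$ to $i,j\in\tilde L$, and put $\sigma=iji^{-1}j^{-1}$. The elements $\sigma,i^2,j^2$ all map to the involution of the quaternion group. So they act nontrivially on $\tilde U$, and by Step 2 they agree up to sign. In particular $i$ commutes with $\sigma$, and $j$ commutes with $i^2$. Therefore
$$j=i^2ji^{-2}=i(\sigma j)i^{-1}=\sigma^2j,$$
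and $\sigma^2=1$.

{\bf Step 4.} {\sl The contradiction.} Choose $\mu\in\hat U$ moved by $\sigma$, and put $\lambda=\mu-\sigma\mu$. Then $\lambda\ne0$ and $\sigma\lambda=-\lambda$. If $v$ spans the line $W_\lambda$, then $\sigma v$ spans the line $W_{-\lambda}$. Since $e$ is $\tilde U$-invariant, $v$ is orthogonal to every $W_\nu$ with $\nu\ne-\lambda$. It is also orthogonal to $W_{-\lambda}$, because
$$e(v,\sigma v)=e(\sigma v,\sigma^2v)=e(\sigma v,v)=-e(v,\sigma v).$$
This contradicts the nondegeneracy of $e$. The lemma is proved, and with it Theorems \ref{main} and \ref{mathieu}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Coop} B. N. Cooperstein, {\em Minimal degree for a permutation representation of a classical group}. Israel J. Math. {\bf 30} (1978), 213--235.

\bibitem{DM} J. D. Dixon, B. Mortimer, Permutation groups. Springer-Verlag, New York, 1996.

\bibitem{GT} R. M. Guralnick, Pham Huu Tiep, {\em Low-dimensional representations of special linear groups in cross characteristics}. Proc. London Math. Soc. {\bf 78} (1999), 116--138.

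\bibitem{LS} V. Landazuri, G. M. Seitz, {\em On the minimal degrees of projective representations of the finite Chevalley groups}. J. Algebra {\bf 32} (1974), 418--443.

\bibitem{AV} D. Mumford, Abelian varieties, second edition. Oxford University Press, London, 1974.

\bibitem{Tata} D. Mumford, Tata lectures on theta II. Birkh\"auser, Boston, 1984.

\bibitem{Prasad} D. Prasad, {\em On the self-dual representations of finite groups of Lie type}. J. Algebra {\bf 210} (1998), 298--310.

\bibitem{TZ} Pham Huu Tiep, A. E. Zalesskii, {\em Minimal characters of the finite classical groups}. Comm. Algebra {\bf 24} (1996), 2093--2167.

\bibitem{Z1} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex multiplication}. Math. Res. Letters {\bf 7} (2000), 123--132.

\bibitem{Z2} Yu. G. Zarhin, {\em Hyperelliptic jacobians and modular representations}. arXiv:math/0003002.

\bibitem{Z3} Yu. G. Zarhin, {\em Hyperelliptic jacobians and projective linear Galois groups}. arXiv:math/0009123.

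\bibitem{Z4} Yu. G. Zarhin, {\em Very simple $2$-adic representations and hyperelliptic jacobians}. arXiv:math/0109014.

\bibitem{Z5} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex multiplication, doubly transitive permutation groups and projective representations}. arXiv:math/0201185.

\bibitem{Z6} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex multiplication and Steinberg representations in positive characteristic}. arXiv:math/0301177.

\end{thebibliography}
\end{document}
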